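\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ra}{\Rightarrow}
\newcommand{\vphi}{\varphi}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\GLP}{\mathsf{GLP}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\SRC}{\mathsf{SRC}_\Lambda}
\newcommand{\SGLP}{\mathsf{SGLP}_\Lambda}
\newcommand{\store}{\textup{(\textsc{store})}}

\begin{document}

\title[Cut and polymodal provability]{Cut elimination for polymodal provability logics\\ with ordinary sequents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give cut-free sequent calculi, without nesting or labels, for the reflection calculus $\RC_\Lambda$ and for Japaridze's provability logic $\GLP_\Lambda$, over any linear order $\Lambda$ of modalities. Each adds to the expected modal rules one further rule, which stores the premiss of a modal inference under a modality of lower index. We first eliminate cut syntactically for $\RC_\Lambda$, answering a question of Joosten and Perini Brogi. We then prove cut-free completeness for the whole of $\GLP_\Lambda$. The new rule lacks the subformula property, and we end by showing that this is unavoidable. With two or more modalities, neither logic has a complete calculus whose rules have bounded depth and the signed subformula property, even up to arbitrary changes of indices.
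\end{abstract}

\maketitle

\section{Introduction}

Japaridze's logic $\GLP$ describes a hierarchy of provability predicates of increasing strength \cite{jap86}. It is the basis of Beklemishev's approach to ordinal analysis \cite{bek04}. Much of that approach needs only its strictly positive fragment, the reflection calculus $\RC$ \cite{das12,bek12}. Both logics can be formulated with modalities indexed by an arbitrary linear order $\Lambda$ \cite{bfj14}.

With a single modality, both have simple cut-free sequent calculi \cite{sava82,jope26,ned26}. With two, the usual methods break down. To see where, consider the natural generalization of the rule for G\"odel--L\"ob logic:
\[
\frac{\Pi,\Pi^-,[\alpha]\vphi\Ra\vphi,\Sigma}{\Gamma,\Pi\Ra[\alpha]\vphi,\Sigma,\Delta}\ (\Box)
\]
Here $\Pi$ consists of boxed formulas of index $\le\alpha$, $\Pi^-$ is the set of their bodies, and $\Sigma$ consists of boxed formulas of index $<\alpha$.\footnote{Carrying boxed formulas on both sides is familiar from the calculus for $\mathsf{K45}$ in \cite{shv89}.} The rule is sound, but it does not yield the valid sequent
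\begin{equation}\label{eq:example}
[1]q\Ra[1]\neg p,\ [1]\neg[0]\neg(p\land q).
\end{equation}
Reading the rule upwards, we must open one of the two boxes on the right, and the other is then lost. But opening the second reveals the assumption $[0]\neg(p\land q)$, which is just what we need to deal with the first.

One response is to enrich the sequents. Shamkanov gave a cut-free calculus for $\GLP$ with nested sequents, in which many boxes can be open at once \cite{sha15}. For $\RC$ there is also a tree rewriting system \cite{sjf24}. Another response is Beklemishev's reduction of $\GLP$ to a weaker logic $\J$ with good Kripke semantics \cite{bek10}. None of these provides a calculus in Gentzen's own format, and we know of no such cut-free calculus for $\GLP$. Even for the positive fragment, Joosten and Perini Brogi leave open whether $\RC_\Lambda$ has a non-nested cut-free calculus or whether this is impossible \cite{jope26}.

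In this paper we settle the question for both logics. Cut-free calculi with ordinary sequents exist, and they need just one new rule. Instead of proving the premiss of $(\Box)$, one may write it as a formula and keep it in the succedent under a box of \emph{lower} index. Such a box survives applications of $(\Box)$ at higher indices, so it can be opened later. The rule inspects only outermost connectives, and nothing is done inside a stored formula until it is opened. However, the stored formula is in general not a subformula of the conclusion. We prove that no choice of rules of bounded depth can restore the signed subformula property. So the answer is positive if one asks for the absence of cut, and negative if one also asks for analyticity in this sense.

\subsection*{Plan of the paper}

Section \ref{sec:rc} treats $\RC_\Lambda$. Its main step is the Localisation Lemma \ref{lem:loc}, from which a syntactic proof of cut admissibility follows (Theorem \ref{thm:rc}). Section \ref{sec:glp} treats $\GLP_\Lambda$. There we introduce derivations and models that handle only the modalities above a given index, and remove this restriction one index at a time (Lemmata \ref{lem:amalg} and \ref{lem:storage}). This gives cut-free completeness (Theorem \ref{thm:glp}). Section \ref{sec:limits} defines analytic calculi and proves that neither logic has one (Theorems \ref{thm:norc} and \ref{thm:noglp}).

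Section \ref{sec:glp} does not depend on Section \ref{sec:rc}. We put the positive language first because the work done by the new rule is easiest to see there.

\section{The strictly positive language}\label{sec:rc}

Fix a linear order $\Lambda$, whose elements we call \emph{indices}. Strictly positive formulas are built from variables and $\top$ by $\land$ and the diamonds $\dia{\alpha}$, for $\alpha\in\Lambda$. The logic $\RC_\Lambda$ is the least reflexive and transitive relation $\vdash$ on these formulas such that:
\begin{itemize}
\item $\vphi\vdash\top$, $\vphi\land\psi\vdash\vphi$ and $\vphi\land\psi\vdash\psi$;
\item if $\chi\vdash\vphi$ and $\chi\vdash\psi$, then $\chi\vdash\vphi\land\psi$;
\item $\dia{\alpha}\dia{\alpha}\vphi\vdash\dia{\alpha}\vphi$, and if $\vphi\vdash\psi$ then $\dia{\alpha}\vphi\vdash\dia{\alpha}\psi$;
\item for $\beta<\alpha$: $\dia{\alpha}\vphi\vdash\dia{\beta}\vphi$ and $\dia{\alpha}\vphi\land\dia{\beta}\psi\vdash\dia{\alpha}(\vphi\land\dia{\beta}\psi)$.
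\end{itemize}
Throughout the paper, capital Greek letters other than $\Lambda$ denote finite \emph{sets} of formulas, and the comma denotes union. In particular, the principal formula of a rule may also belong to the context. A sequent $\Gamma\Ra\theta$ is \emph{valid} if $\bigwedge\Gamma\vdash\theta$. We write $\vphi\land\Sigma$ for $(\cdots(\vphi\land\sigma_1)\land\cdots)\land\sigma_k$, where $\sigma_1,\dots,\sigma_k$ is any enumeration of $\Sigma$.

\begin{dfn}[$\SRC$]
The initial sequents are $\Gamma,p\Ra p$, for $p$ a variable, and $\Gamma\Ra\top$. The rules are:
\begin{gather*}
\frac{\Gamma,\vphi,\psi\Ra\theta}{\Gamma,\vphi\land\psi\Ra\theta}\ (\land\textsc{l})
\qquad\qquad
\frac{\Gamma\Ra\vphi\qquad\Gamma\Ra\psi}{\Gamma\Ra\vphi\land\psi}\ (\land\textsc{r})\\[6pt]
\frac{\vphi,\Sigma\Ra\psi}{\Gamma,\dia{\alpha}\vphi,\Sigma\Ra\dia{\beta}\psi}\ (\Diamond)
\qquad\qquad
\frac{\vphi,\Sigma\Ra\dia{\beta}\psi}{\Gamma,\dia{\alpha}\vphi,\Sigma\Ra\dia{\beta}\psi}\ (\Diamond4)\\[6pt]
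\frac{\Gamma,\dia{\alpha}\vphi,\Sigma,\dia{\beta}(\vphi\land\Sigma)\Ra\theta}{\Gamma,\dia{\alpha}\vphi,\Sigma\Ra\theta}\ \store
\end{gather*}
In the last three rules, $\Sigma$ is a possibly empty set of diamond formulas of index $<\alpha$. We require $\beta\le\alpha$ in $(\Diamond)$ and $(\Diamond4)$, and $\beta<\alpha$ in \store. We call $(\land\textsc{l})$ and \store\ the \emph{left rules}.
\end{dfn}

\begin{lemma}\label{lem:basic}
In $\SRC$:
\begin{enumerate}
\item every derivable sequent is valid;
\item weakening is admissible, and $\Gamma,\vphi\Ra\vphi$ is derivable for every $\vphi$;
\item if $\Gamma\Ra\vphi\land\psi$ is derivable, so are $\Gamma\Ra\vphi$ and $\Gamma\Ra\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), repeated use of the last axiom of $\RC_\Lambda$ gives $\dia{\alpha}\vphi\land\Sigma\vdash\dia{\alpha}(\vphi\land\Sigma)$, and the three modal rules are then immediate. Weakening and (3) follow by induction on derivations, and the identity sequents by induction on $\vphi$.
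\end{proof}

The next lemma explains the purpose of \store. Whatever is needed to prove a diamond of index $\beta$ can be put into diamonds of index at most $\beta$.

\begin{lemma}[Localisation]\label{lem:loc}
If $\Gamma\Ra\dia{\beta}\psi$ is derivable, there is a set $\Theta$ of diamond formulas of index $\le\beta$ such that:
\begin{enumerate}
\item $\Theta\Ra\dia{\beta}\psi$ is derivable;
\item for all $\Gamma'\supseteq\Gamma$ and $\theta$, if $\Gamma',\Theta\Ra\theta$ is derivable, then so is $\Gamma'\Ra\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the derivation. Suppose it ends with a left rule whose premiss has antecedent $\Gamma_1$, and take the $\Theta$ given by the induction hypothesis. From $\Gamma',\Theta\Ra\theta$ we get $\Gamma',\Gamma_1,\Theta\Ra\theta$ by weakening, and then $\Gamma',\Gamma_1\Ra\theta$ by the induction hypothesis. The same left rule gives $\Gamma'\Ra\theta$.

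Otherwise the derivation ends with $(\Diamond)$ or $(\Diamond4)$, applied to $\dia{\alpha}\vphi$ and $\Sigma$. If $\alpha=\beta$, take $\Theta=\{\dia{\alpha}\vphi\}\cup\Sigma$, which is a subset of $\Gamma$. If $\alpha>\beta$, take $\Theta=\{\dia{\beta}(\vphi\land\Sigma)\}$. Then (1) follows from the premiss by $(\land\textsc{l})$ and the same modal rule, and (2) is an instance of \store.
\end{proof}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\beta<\alpha$. If $\Gamma\Ra\dia{\alpha}\vphi$ and $\Gamma\Ra\dia{\beta}\psi$ are derivable, then so is $\Gamma\Ra\dia{\alpha}(\vphi\land\dia{\beta}\psi)$.
\end{lemma}

\begin{proof}
Take $\Theta$ from Lemma \ref{lem:loc}. By clause (2) of that lemma, it suffices to show that $\Gamma',\Theta\Ra\dia{\alpha}(\vphi\land\dia{\beta}\psi)$ is derivable whenever $\Gamma'\Ra\dia{\alpha}\vphi$ is. We use induction on the derivation of the latter.

For a left rule, apply the induction hypothesis and repeat the rule. In $(\Diamond)$ and $(\Diamond4)$ the principal antecedent formula has index $\ge\alpha>\beta$, so $\Theta$ may be added to the set $\Sigma$. For $(\Diamond4)$ we then use the induction hypothesis. For $(\Diamond)$, with premiss $\chi,\Sigma\Ra\vphi$, weakening and $(\land\textsc{r})$ give $\chi,\Sigma,\Theta\Ra\vphi\land\dia{\beta}\psi$, and we apply $(\Diamond)$.
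\end{proof}

\begin{lemma}[Replacement]\label{lem:repl}
Let $\beta\le\alpha$, and let $\theta$ be $\psi$ or $\dia{\beta}\psi$. Suppose that $\Gamma'\Ra\theta$ is derivable whenever $\Gamma'\Ra\xi$ is. If $\Gamma\Ra\dia{\alpha}\xi$ is derivable, then so is $\Gamma\Ra\dia{\beta}\psi$.
\end{lemma}

\begin{proof}
By induction on the derivation of $\Gamma\Ra\dia{\alpha}\xi$. For a left rule or $(\Diamond4)$, apply the induction hypothesis and repeat the rule. For $(\Diamond)$, with premiss $\chi,\Sigma\Ra\xi$, the assumption gives $\chi,\Sigma\Ra\theta$. We conclude by $(\Diamond)$ or $(\Diamond4)$, according to the form of $\theta$.
\end{proof}

Taking $\theta=\xi=\psi$ shows that the index of a diamond in the succedent can always be lowered. We can now reduce all the cuts on an antecedent at once. As in the unimodal case \cite{jope26}, no induction on cut formulas is needed.

\begin{lemma}[Reduction]\label{lem:red}
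If $\Theta\Ra\theta$ is derivable, and $\Gamma\Ra\chi$ is derivable for every $\chi\in\Theta$, then $\Gamma\Ra\theta$ is derivable.
\end{lemma}

\begin{proof}
By induction on the derivation of $\Theta\Ra\theta$, for all $\Gamma$ simultaneously. Initial sequents and $(\land\textsc{r})$ are immediate, and $(\land\textsc{l})$ is handled by Lemma \ref{lem:basic}(3).

In the remaining cases the last rule is applied to $\dia{\alpha}\vphi\in\Theta$ and $\Sigma\subseteq\Theta$. Put $\xi=\vphi\land\Sigma$. By Lemma \ref{lem:transfer}, used once for each member of $\Sigma$, we can derive $\Gamma\Ra\dia{\alpha}\xi$.

If the rule is \store, we lower the index to get $\Gamma\Ra\dia{\beta}\xi$, and apply the induction hypothesis to the premiss. If it is $(\Diamond)$ or $(\Diamond4)$, let $\vphi,\Sigma\Ra\theta'$ be the premiss. Whenever $\Gamma'\Ra\xi$ is derivable, so is $\Gamma'\Ra\chi$ for each $\chi\in\{\vphi\}\cup\Sigma$, by Lemma \ref{lem:basic}(3). Hence so is $\Gamma'\Ra\theta'$, by the induction hypothesis. Lemma \ref{lem:repl} now gives $\Gamma\Ra\theta$.
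\end{proof}

\begin{theorem}\label{thm:rc}
Cut is admissible in $\SRC$, and a sequent is derivable in $\SRC$ if and only if it is valid in $\RC_\Lambda$.
\end{theorem}

\begin{proof}
Cut is a case of Lemma \ref{lem:red}, given the identity sequents. The axioms of $\RC_\Lambda$ follow from identity sequents by the rules for $\top$ and $\land$ and at most one use of $(\Diamond)$ or $(\Diamond4)$. Its rules are instances of $(\land\textsc{r})$, $(\Diamond)$ and cut. So $\bigwedge\Gamma\Ra\theta$ is derivable whenever $\Gamma\Ra\theta$ is valid, and we cut with $\Gamma\Ra\bigwedge\Gamma$. The converse is Lemma \ref{lem:basic}(1).
\end{proof}

\section{Extension to the full language}\label{sec:glp}

Formulas are now built from variables and $\top$ by $\neg$, $\land$ and the boxes $[\alpha]$. The other connectives are defined as usual, and $\dia{\alpha}$ abbreviates $\neg[\alpha]\neg$. The logic $\GLP_\Lambda$ has modus ponens, necessitation for each box, all tautologies, and the axioms
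\begin{align*}
&[\alpha](\vphi\to\psi)\to([\alpha]\vphi\to[\alpha]\psi), && [\alpha]([\alpha]\vphi\to\vphi)\to[\alpha]\vphi,\\
&[\beta]\vphi\to[\alpha][\beta]\vphi\quad(\beta\le\alpha), && \dia{\beta}\vphi\to[\alpha]\dia{\beta}\vphi\quad(\beta<\alpha),\\
&[\beta]\vphi\to[\alpha]\vphi\quad(\beta\le\alpha).
\end{align*}
The last axiom is \emph{monotonicity}.

Sequents have the form $\Gamma\Ra\Delta$. We write $S+S'$ for the componentwise union of two sequents, and we understand containment between sequents componentwise. The formula $\iota(\Gamma\Ra\Delta)$ is the negation of the conjunction of the members of $\Gamma$ and the negated members of $\Delta$. A sequent $S$ is \emph{valid} if $\GLP_\Lambda\vdash\iota(S)$. For a set $\Pi$ of boxed formulas, $\Pi^-=\{\chi:[\beta]\chi\in\Pi\text{ for some }\beta\}$.

\subsection{The calculus}

\begin{dfn}[$\SGLP$]
An \emph{$\alpha$-successor} of $\Gamma\Ra\Delta$ is a sequent
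\[
\Pi,\Pi^-,[\alpha]\vphi\Ra\vphi,\Sigma,
\]
where $[\alpha]\vphi\in\Delta$, the set $\Pi\subseteq\Gamma$ consists of boxed formulas of index $\le\alpha$, and the set $\Sigma\subseteq\Delta$ consists of boxed formulas of index $<\alpha$.

The initial sequents of $\SGLP$ are $\Gamma,p\Ra p,\Delta$ and $\Gamma\Ra\top,\Delta$. Its propositional rules are
\[
\frac{\Gamma\Ra\vphi,\Delta}{\Gamma,\neg\vphi\Ra\Delta}\quad
\frac{\Gamma,\vphi\Ra\Delta}{\Gamma\Ra\neg\vphi,\Delta}\quad
\frac{\Gamma,\vphi,\psi\Ra\Delta}{\Gamma,\vphi\land\psi\Ra\Delta}\quad
\frac{\Gamma\Ra\vphi,\Delta\quad\ \Gamma\Ra\psi,\Delta}{\Gamma\Ra\vphi\land\psi,\Delta}
\]
and its modal rules are
\[
\frac{P}{\Gamma\Ra\Delta}\ (\Box)
\qquad\qquad
\frac{\Gamma\Ra[\beta]\iota(P),\Delta}{\Gamma\Ra\Delta}\ \store
\]
where $P$ is an $\alpha$-successor of $\Gamma\Ra\Delta$ and $\beta<\alpha$.
\end{dfn}

To derive \eqref{eq:example} from the bottom up, store the $1$-successor $P=([1]q,q,[1]\neg p\Ra\neg p)$ at index $0$. Then open $[1]\neg[0]\neg(p\land q)$, carrying $[0]\iota(P)$ along. It remains to derive $[0]\neg(p\land q)\Ra[0]\iota(P)$, and one more use of $(\Box)$ reduces this to a tautology.

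\begin{lemma}\label{lem:sound}
Every sequent derivable in $\SGLP$ is valid. Weakening is admissible, and $\Gamma,\vphi\Ra\vphi,\Delta$ is derivable for every $\vphi$.
\end{lemma}

\begin{proof}
Let $P$ be an $\alpha$-successor of $S$, as displayed above. In $\GLP_\Lambda$, $\neg\iota(S)$ implies $[\alpha]\chi$ for every $\chi\in\Pi\cup\Pi^-$, and $[\alpha]\neg\sigma$ for every $\sigma\in\Sigma$. Together with $[\alpha]\iota(P)$ it therefore implies $[\alpha]([\alpha]\vphi\to\vphi)$, and hence $[\alpha]\vphi$. So $[\alpha]\iota(P)\to\iota(S)$ is a theorem. The soundness of $(\Box)$ follows by necessitation, and that of \store\ by monotonicity. The other claims follow by the usual inductions.
\end{proof}

\subsection{Partial derivations and partial models}

The completeness proof uses one result from the literature. Let $\J$ be $\GLP_\omega$ with monotonicity replaced by $[j]\vphi\to[j][k]\vphi$, for $j\le k$.

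\begin{fact}[{\cite{bek10}, \cite[\S3]{bfj14}}]\label{fact}\hfill
\begin{enumerate}
\item $\GLP_\Lambda\vdash\vphi$ if and only if $\GLP_\omega\vdash\hat\vphi$, where $\hat\vphi$ results from renaming the indices of $\vphi$, in increasing order, as $0,1,\dots,n$.
\item Let $\vphi$ have greatest index $n\in\omega$. Let $M$ be the conjunction of the formulas $[j]\xi\to[k]\xi$, for $[j]\xi$ a subformula of $\vphi$ and $j<k\le n$. Then $\GLP_\omega\vdash\vphi$ if and only if $\J\vdash M\land\bigwedge_{k\le n}[k]M\to\vphi$.
\end{enumerate}
\end{fact}

A \emph{$\J$-frame} is a finite set with irreflexive, transitive relations $R_k$ such that, for $j<k$:
\begin{itemize}
\item if $wR_ku$, then $w$ and $u$ have the same $R_j$-successors;
\item if $wR_ju$ and $uR_kv$, then $wR_jv$.
\end{itemize}
The axioms of $\J$ are easily checked to hold in such frames. We note for later use that, for all $j$ and $k$,
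\begin{equation}\label{eq:min}
wR_ju\text{ and }uR_kv\quad\text{imply}\quad wR_{\min(j,k)}v.
\end{equation}

Fix a sequent $S_0$ containing at least one box. By Fact \ref{fact}(1), and since the rules depend only on the order of indices, we may assume that its indices are $0,\dots,n$. We use no others. Let $F$ be the set of subformulas of $S_0$. Write $F_m$ for the set of boxed formulas of index $m$ in $F$, and $F_{<m}$ for those of index $<m$. An \emph{$F$-sequent} is one whose formulas lie in $F$.

For $m\le n+1$, we now define versions of derivability and of satisfiability that do not analyse boxes of index below $m$. They depend on two sets $C,D\subseteq F_{<m}$, which list the lower boxes allowed on the left and on the right. A sequent \emph{exits} $(C,D)$ if it has a member of $F_{<m}\setminus C$ in its antecedent, or a member of $F_{<m}\setminus D$ in its succedent. An $\alpha$-successor is \emph{above $m$} if $\alpha$ and the indices of the members of $\Pi$ and $\Sigma$ are all $\ge m$.

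\begin{dfn}
An \emph{$(m,C,D)$-derivation} is a finite tree of sequents built with:
\begin{itemize}
\item the propositional rules;
\item \store, with $P$ above $m$ and $\beta\ge m$;
\item $(\Box)$, with $P$ above $m$ and with the premiss enlarged to $(C^-\Ra)+P$.
\end{itemize}
Each leaf must have a formula on both sides, or have $\top$ on the right, or exit $(C,D)$.
\end{dfn}

These derivations are closed under weakening. By Lemma \ref{lem:sound}, a $(0,\emptyset,\emptyset)$-derivation can be completed to a derivation in $\SGLP$.

A sequent $\Gamma\Ra\Delta$ is \emph{saturated} if $\Gamma\cap\Delta=\emptyset$, $\top\notin\Delta$, and:
\begin{itemize}
\item if $\neg\vphi$ is on one side, then $\vphi$ is on the other;
\item if $\vphi\land\psi\in\Gamma$, then $\vphi,\psi\in\Gamma$;
\item if $\vphi\land\psi\in\Delta$, then $\vphi\in\Delta$ or $\psi\in\Delta$.
\end{itemize}
A saturated sequent is a partial valuation, since it may leave any formula undecided.

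\begin{dfn}
An \emph{$(m,C,D)$-model} is a $\J$-frame with relations $R_m,\dots,R_n$, a root $r$, and a saturated $F$-sequent $\Gamma_w\Ra\Delta_w$ labelling each point $w$, such that for $j,k\ge m$:
\begin{itemize}
\item[(M1)] each $w\ne r$ is an $R_k$-successor of $r$ for some $k$, and has $C^-\subseteq\Gamma_w$;
\item[(M2)] no label exits $(C,D)$;
\item[(M3)] if $[k]\chi\in\Gamma_w$ and $wR_ku$, then $\chi\in\Gamma_u$;
\item[(M4)] if $[k]\theta\in\Delta_w$, then $\theta\in\Delta_u$ for some $u$ with $wR_ku$;
\item[(M5)] if $j<k$ and $wR_ku$, then some $R_j$-successor of $w$ has the same label as $u$.
\end{itemize}
It is a model \emph{of} $S$ if the label of $r$ contains $S$.
\end{dfn}

Condition (M5) stands in for monotonicity. Since labels are partial, an argument is needed to see that it is enough.

\begin{lemma}\label{lem:refute}
If $S_0$ has a $(0,\emptyset,\emptyset)$-model, then $S_0$ is not valid.
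\end{lemma}

\begin{proof}
Take new variables $p_\vphi$ and $q_\vphi$ for each $\vphi\in F$. Define translations $\vphi^{\mathrm l}$ and $\vphi^{\mathrm r}$, which fix variables and $\top$ and commute with $\land$, by
\begin{align*}
(\neg\vphi)^{\mathrm l}&=\neg\vphi^{\mathrm r}, & ([k]\vphi)^{\mathrm l}&=[k](\vphi^{\mathrm l}\land p_\vphi),\\
(\neg\vphi)^{\mathrm r}&=\neg\vphi^{\mathrm l}, & ([k]\vphi)^{\mathrm r}&=[k](\vphi^{\mathrm r}\lor q_\vphi).
\end{align*}
By induction, $\vphi^{\mathrm l}\to\vphi$ and $\vphi\to\vphi^{\mathrm r}$ are theorems. So if $S_0=(\Gamma\Ra\Delta)$ is valid, then so is $S_1=(\Gamma^{\mathrm l}\Ra\Delta^{\mathrm r})$.

Turn the given model into a Kripke model as follows. An old variable is true at $w$ iff it belongs to $\Gamma_w$. The variable $p_\vphi$ is true at $w$ iff $\vphi\in\Gamma_w$, and $q_\vphi$ is false at $w$ iff $\vphi\in\Delta_w$. Relations of index $>n$ are empty. By induction on $\vphi$, using saturation, (M3) and (M4), $\vphi^{\mathrm l}$ is true at $w$ if $\vphi\in\Gamma_w$, and $\vphi^{\mathrm r}$ is false at $w$ if $\vphi\in\Delta_w$. In particular, $\iota(S_1)$ is false at the root.

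It also follows that $\vphi^{\mathrm l}\land p_\vphi$ is true at $w$ exactly when $\vphi\in\Gamma_w$, and that $\vphi^{\mathrm r}\lor q_\vphi$ is false at $w$ exactly when $\vphi\in\Delta_w$. So if $[j]\xi$ is a subformula of $\iota(S_1)$, the truth value of $\xi$ at a point depends only on its label. By (M5), $[j]\xi\to[k]\xi$ is then true everywhere, for $j<k\le n$. By Fact \ref{fact}(2), $S_1$ is not valid.
\end{proof}

\subsection{Completeness}

We show how to pass from level $m+1$ to level $m$, first for models and then for derivations. In the next two lemmata, $m\le n$ and $C,D\subseteq F_{<m}$ are fixed. For $B\subseteq F_m$ and $[m]\theta\in F_m$, let
\[
S(B,\theta)\ =\ (C^-,B,B^-,[m]\theta\Ra\theta).
\]
The first construction is a finite relative of the blow-up of models in \cite{bek10}.

\begin{lemma}[Amalgamation]\label{lem:amalg}
Let $B,E\subseteq F_m$, and suppose that $S(B,\theta)$ has an $(m,C,D)$-model $\mathcal M_\theta$ for each $[m]\theta\in E$. If a sequent has an $(m+1,C\cup B,D\cup E)$-model, then it has an $(m,C,D)$-model.
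\end{lemma}

\begin{proof}
Call a point \emph{good} if its antecedent contains $C^-\cup B^-$. The root of $\mathcal M_\theta$ is good, and its antecedent contains $B$. So all points of $\mathcal M_\theta$ are good, by (M1), (M5) and (M3).

Let $\mathcal A$ be the given model at level $m+1$, with root $r$. For a point $u$ of $\mathcal A$, let $A_u$ consist of $u$ and all its successors. By \eqref{eq:min}, $A_u$ is closed under the relations. If $v\in A_u\setminus\{u\}$, then irreflexivity and \eqref{eq:min} give $A_v\subseteq A_u\setminus\{u\}$. They also give $v\ne r$, so $v$ is good.

Define $\mathcal N_u$ by recursion on the size of $A_u$. Take the disjoint union of:
\begin{itemize}
\item the restriction of $\mathcal A$ to $A_u$;
\item a copy of $\mathcal M_\theta$ for each $[m]\theta\in E$;
\item a copy of $\mathcal N_v$ for each $v\in A_u\setminus\{u\}$.
\end{itemize}
Add an $R_m$-edge from every point of the first component to every point of the others, and let $u$ be the root.

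We check by induction that $\mathcal N_u$ is an $(m,C,D)$-model in which all points except possibly $u$ are good. The claim about goodness follows from the observations above, and it yields (M1). The frame is a $\J$-frame: all points of $A_u$ have the same $R_m$-successors, and these form a set closed under all the relations. Condition (M2) is inherited.

Conditions (M3)--(M5) are inherited as well, except at points $w\in A_u$ for the index $m$. If $[m]\chi\in\Gamma_w$, then $[m]\chi\in B$ by (M2) for $\mathcal A$, and all $R_m$-successors of $w$ are good. If $[m]\theta\in\Delta_w$, then $[m]\theta\in E$, and the root of $\mathcal M_\theta$ is a witness. If $wR_kv$ with $k>m$, then $v\in A_u\setminus\{u\}$, and the root of the copy of $\mathcal N_v$ has the same label as $v$.

So $\mathcal N_r$ is the required model.
\end{proof}

The second lemma is where \store\ is used. A derivation at level $m+1$ may stop because it has found a new assumption $[m]\chi$. We then start again, with this assumption added, from a stored copy of the original problem. The set of assumptions grows at each restart, so finitely many copies suffice.\footnote{The stored formulas are nested in much the same way as the formulas $Q^k_n(\vphi)$ in Beklemishev's reduction property \cite{bek04}.}

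\begin{lemma}[Storage]\label{lem:storage}
Let $X=(\Gamma\Ra\Delta)$ be a saturated $F$-sequent, and let $B_0=F_m\cap\Gamma$. Suppose that for each $B$ with $B_0\subseteq B\subseteq F_m$ there is $E_B\subseteq F_m$ such that:
\begin{itemize}
\item[(a)] $X$ has an $(m+1,C\cup B,D\cup E_B)$-derivation $\mathcal D_B$;
\item[(b)] $B\Ra[m]\theta$ has an $(m,C,D)$-derivation whenever $[m]\theta\in F_m\setminus E_B$.
\end{itemize}
Then $X$ has an $(m,C,D)$-derivation.
\end{lemma}

\begin{proof}
In this proof, `derivable' means `having an $(m,C,D)$-derivation', and $B$ ranges over the sets between $B_0$ and $F_m$. An \emph{extension} of $X$ is a sequent reached from $X$ by applying \store\ upwards, as allowed at level $m$. It suffices to derive some extension of $X$. Put $\Sigma_0=F_m\cap\Delta$.

\emph{Step 1: choosing successors.} Follow a branch of $\mathcal D_B$ upwards until it reaches a leaf or an application of $(\Box)$. We can do so in such a way that the current sequent is always contained in an extension of $X$ by boxes of index $>m$. At an application of \store, we add the stored box to the extension. At a propositional rule, the principal formula belongs to $X$, so by saturation one of the premisses is contained in the same extension.

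Let $X'$ be the union of the extensions so obtained for all $B$. It is again an extension of $X$. We may assume that $X'$ is not a permitted leaf at level $m$, since otherwise we are done.

If the branch for $B$ ends in a leaf, then that leaf exits through a box of index $m$. This box is not on the left, because $B_0\subseteq B$. So $\Sigma_0\not\subseteq E_B$. If this happens for $B=B_0$, then $X$ is derivable by (b) and weakening. We may therefore assume that the branch for $B_0$ reaches $(\Box)$.

If the branch for $B$ reaches $(\Box)$, let $P_B$ be the successor used there. Otherwise let $P_B=P_{B_0}$. In both cases $P_B$ is an $\alpha$-successor of $X'$ above $m+1$, for some $\alpha>m$. Moreover,
\[
Y_B=(C^-,B^-\Ra\Sigma_0)+P_B
\]
has an $(m+1,C\cup B,D\cup E_B)$-derivation. In the first case this follows by weakening, and in the second $Y_B$ is a leaf.

\emph{Step 2: storing them.} By downward recursion on $B$, define
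\[
\Theta_B=\{\rho_{B'}:B'\supsetneq B\},\qquad Q_B=P_B+(\Ra\Sigma_0,\Theta_B),\qquad\rho_B=[m]\iota(Q_B).
\]
Add the formulas $\rho_B$ to the succedent of $X'$, in order of decreasing size of $B$. The members of $\Sigma_0\cup\Theta_B$ have index $m$. So when $\rho_B$ is added, $Q_B$ is an $\alpha$-successor of the current sequent above $m$, with $\alpha>m$. The result is therefore an extension of $X$, and it contains $B_0\Ra\rho_{B_0}$.

\emph{Step 3: using them.} It remains to prove that $B\Ra\rho_B$ is derivable, which we do by downward induction on $B$. Take the derivation of $Y_B$ from Step 1, and add $(B\Ra\Theta_B)$ to each of its sequents.

All inferences become correct at level $m$. This is clear except for $(\Box)$. There the premiss $(C^-,B^-\Ra)+P$ becomes $(C^-\Ra)+P'$, where $P'=P+(B,B^-\Ra\Theta_B)$. Since $P$ is an $\alpha$-successor with $\alpha>m$, the sequent $P'$ is an $\alpha$-successor of the enlarged conclusion, and it is above $m$.

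A leaf remains a permitted leaf unless it exited through a box of index $m$. If it has $[m]\chi\in F_m\setminus B$ on the left, it now contains $B'\Ra\rho_{B'}$ for $B'=B\cup\{[m]\chi\}$, and is derivable by the induction hypothesis. If it has $[m]\theta\in F_m\setminus E_B$ on the right, it now contains $B\Ra[m]\theta$, and is derivable by (b).

Thus $(C^-,B,B^-\Ra)+Q_B$ is derivable. The propositional rules and weakening give $C^-,B,B^-,\rho_B\Ra\iota(Q_B)$. An application of $(\Box)$ at index $m$ gives $B\Ra\rho_B$.
\end{proof}

\begin{lemma}\label{lem:dich}
Let $m\le n+1$ and $C,D\subseteq F_{<m}$. Every $F$-sequent $S$ has an $(m,C,D)$-derivation or an $(m,C,D)$-model.
\end{lemma}

\begin{proof}
We use downward induction on $m$. For $m\le n$ we use a side induction, as is usual for G\"odel--L\"ob logic \cite{sava82,avr84}, on the number of members of $F_m$ missing from the antecedent of $S$.

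Suppose that $S$ has no $(m,C,D)$-derivation. Let $X$ be a maximal $F$-sequent that contains $S$ and has none. Then $X$ is not a permitted leaf, so it does not exit $(C,D)$. By maximality and the propositional rules, $X$ is saturated. If $m=n+1$, a single point labelled $X$ is a model of $S$.

Let $m\le n$, and let $B_0$ be the set of members of $F_m$ in the antecedent of $X$. For $B_0\subseteq B\subseteq F_m$, put
\[
E_B=\{[m]\theta\in F_m\setminus B: S(B,\theta)\text{ has an }(m,C,D)\text{-model}\}.
\]
Condition (b) of Lemma \ref{lem:storage} holds for these sets. Indeed, if $[m]\theta\in B$, then $B\Ra[m]\theta$ is a leaf. If $[m]\theta\notin B\cup E_B$, then the side induction hypothesis applies to $S(B,\theta)$ and gives it a derivation, and $(\Box)$ yields $B\Ra[m]\theta$.

Since $X$ has no $(m,C,D)$-derivation, condition (a) must fail for some $B$. By the main induction hypothesis, $X$ has an $(m+1,C\cup B,D\cup E_B)$-model for this $B$. By Lemma \ref{lem:amalg}, it has an $(m,C,D)$-model.
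\end{proof}

\begin{theorem}\label{thm:glp}
A sequent is derivable in $\SGLP$ if and only if it is valid in $\GLP_\Lambda$. In particular, cut is admissible in $\SGLP$.
\end{theorem}

\begin{proof}
Soundness is Lemma \ref{lem:sound}. A valid sequent without boxes is a classical tautology, and is derivable by the propositional rules. Any other valid sequent can be taken as $S_0$. It has no $(0,\emptyset,\emptyset)$-model by Lemma \ref{lem:refute}, so it has a $(0,\emptyset,\emptyset)$-derivation by Lemma \ref{lem:dich}.
\end{proof}

\section{The failure of analyticity}\label{sec:limits}

To show that no better rules exist, we must say what counts as a rule. Limitative results for restricted formats of modal rules were obtained by Lellmann and Pattinson, notably for $\mathsf{S5}$ \cite{lepa13}. The format below applies to either of our two logics, each with its own notion of sequent.

A \emph{scheme} consists of finitely many sequents, the premisses, and one further sequent, the conclusion. Its \emph{instances} arise by uniform substitution for variables. It is \emph{admissible} if every instance with valid premisses has a valid conclusion. A \emph{calculus} is any set of admissible schemes, possibly infinite. Initial sequents are schemes without premisses. A rule with contexts stands for infinitely many schemes, one for each number and shape of context formulas.

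The \emph{level} of an occurrence of a subformula is the number of connectives above it. An occurrence in a sequent is \emph{positive} if it lies in the succedent under an even number of negations, or in the antecedent under an odd number. Otherwise it is \emph{negative}. A \emph{variant} of a formula results from changing its indices in any way.

\begin{dfn}\label{dfn:analytic}
A calculus is \emph{bounded} if there is a number $d$ such that, in the conclusions of its schemes, all occurrences of subformulas have level $\le d$.

It is \emph{analytic} if, in each scheme, every formula in the antecedent (succedent) of a premiss is a variant of a formula with a negative (positive) occurrence in the conclusion. For $\GLP_\Lambda$ we allow one exception, to accommodate L\"ob's axiom. A premiss with $\vphi$ in its succedent may have $[\alpha]\vphi$ in its antecedent, provided that $[\alpha]\vphi$ is a variant of a subformula of the conclusion.
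\end{dfn}

Some bound is necessary, since otherwise every valid sequent could be an axiom. Both $\SRC$ and $\SGLP$ are bounded, with $d=1$, and both become analytic if \store\ is deleted.

The two proofs below follow the same plan. Suppose that a bounded analytic calculus is given, with bound $d\ge1$. We choose a formula $e_0$ and hide it from the rules by setting
\[
e_{i+1}=e_i\land e_i,\qquad e=e_d.
\]
We then choose a formula $\kappa$, and write $\vphi^*$ for the result of replacing every occurrence of $e_0$ in $\vphi$ by $\kappa$. The notation extends to sequents.

\begin{lemma}\label{lem:star}
Let $\mathcal O$ be a set of sequents in which no variant of $e_0$ occurs at level $\le d$. Consider a derivation of some $T\in\mathcal O$. Suppose that, whenever an inference in it has its conclusion in $\mathcal O$, each premiss $P$ either lies in $\mathcal O$ or has $P^*$ valid. Then $T^*$ is valid.
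\end{lemma}

\begin{proof}
Consider an inference with conclusion in $\mathcal O$, obtained from a scheme by a substitution $\sigma$. Let $\psi$ be a subformula of a formula of the scheme. By analyticity, $\psi$ is a variant of a subformula of the scheme's conclusion. So $\sigma\psi$ is a variant of a formula occurring at level $\le d$ in the conclusion of the inference, and $\sigma\psi\ne e_0$.

It follows that the substitution $x\mapsto(\sigma x)^*$ sends each formula $\vphi$ of the scheme to $(\sigma\vphi)^*$. Hence applying $^*$ to the inference gives another instance of the same admissible scheme. By induction on the derivation, $S^*$ is valid for every $S\in\mathcal O$ that occurs in it.
\end{proof}

\begin{theorem}\label{thm:norc}
If $\Lambda$ has at least two elements, then no bounded analytic calculus is complete for $\RC_\Lambda$.
\end{theorem}

\begin{proof}
If $\Lambda$ has at least three elements, choose $\alpha<\beta<\gamma$ and let $\eta=\beta$. If $\Lambda=\{0,1\}$, let $\alpha=\beta=0$ and $\eta=\gamma=1$. In both cases $\alpha<\eta$, $\beta\le\eta$ and $\alpha\le\beta<\gamma$, and every index above $\beta$ is $\ge\eta$. Put
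\[
e_0=p\land\dia{\alpha}(q\land\dia{\beta}p),\qquad\kappa=p\land\dia{\eta}q,\qquad T=(\dia{\eta}p,\dia{\gamma}q\Ra\dia{\eta}e).
\]
The sequent $T$ is valid. Its antecedent yields, in turn, $\dia{\beta}p$, $\dia{\gamma}(q\land\dia{\beta}p)$, $\dia{\alpha}(q\land\dia{\beta}p)$ and $\dia{\eta}e_0$.

Call $\Gamma$ \emph{flat} if its members have the forms $p$, $q$, $\dia{\delta}p$ and $\dia{\delta}q$. A flat $\Gamma$ is true at the root $r$ of the following Kripke model. The variables true at $r$ are those in $\Gamma$. For each $\dia{\delta}s\in\Gamma$ there is one further point, of \emph{rank} $\delta$, at which only $s$ is true. For points $w,w'\ne r$, the edges are
\[
rR_\varepsilon w\iff\varepsilon\le\operatorname{rank}w,\qquad
wR_\varepsilon w'\iff\varepsilon<\operatorname{rank}w\text{ and }\varepsilon\le\operatorname{rank}w'.
\]
Each $R_\varepsilon$ is transitive. For $\varepsilon'<\varepsilon$ we have $R_\varepsilon\subseteq R_{\varepsilon'}$, and $xR_\varepsilon y$ and $xR_{\varepsilon'}z$ together imply $yR_{\varepsilon'}z$. So $\RC_\Lambda$ is sound for this model.

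Let $\mathcal O$ consist of the sequents $\Gamma\Ra\dia{\delta}e$ with $\Gamma$ flat, and suppose that $T$ has a derivation. By analyticity, a premiss of an inference with conclusion in $\mathcal O$ either lies in $\mathcal O$ or has the form $\Gamma\Ra e_i$ with $\Gamma$ flat.

In the second case the premiss is valid, so $e_0$ is true at the root of the model for $\Gamma$. Hence $p\in\Gamma$, and some point other than $r$ satisfies $q$ and has an $R_\beta$-successor. Its rank $\delta$ exceeds $\beta$, so $\dia{\delta}q\in\Gamma$ with $\delta\ge\eta$. Thus $\Gamma\Ra\kappa$ is valid, and so is $(\Gamma\Ra e_i)^*$.

By Lemma \ref{lem:star}, $T^*$ is valid. But $T^*$ is equivalent to $\dia{\eta}p,\dia{\gamma}q\Ra\dia{\eta}(p\land\dia{\eta}q)$. This fails in the model for its antecedent, where the only point satisfying $p$ has rank $\eta$ and so has no $R_\eta$-successor.
\end{proof}

For $\GLP_\Lambda$ we pad the sequent \eqref{eq:example}. This time $\kappa$ will depend on the supposed derivation.

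\begin{theorem}\label{thm:noglp}
If $\Lambda$ has at least two elements, then no bounded analytic calculus is complete for $\GLP_\Lambda$.
\end{theorem}

\begin{proof}
Choose $\alpha<\eta$, and put
\[
e_0=[\alpha]\neg(p\land q),\qquad T=([\eta]q\Ra[\eta]\neg p,[\eta]\neg e).
\]
The sequent $T$ is valid, since $[\eta]q\land\dia{\eta}p$ implies $\dia{\alpha}(p\land q)$, and hence $[\eta]\dia{\alpha}(p\land q)$. Suppose that $T$ has a derivation. Let $I$ be the finite set of indices occurring in it, and let $\delta,\varepsilon$ range over $I$. Put
\[
\kappa_\delta=\bigl(\dia{\delta}\top\to\dia{\delta}([\delta]\bot\land p\land\neg q)\bigr),\qquad
\kappa=\neg(p\land q)\land\bigwedge_{\delta\in I}\kappa_\delta.
\]
We first show that
\begin{equation}\label{eq:kappa}
\GLP_\Lambda\vdash\kappa\land\dia{\delta}\top\to\dia{\delta}\kappa.
\end{equation}
The antecedent gives $\dia{\delta}([\delta]\bot\land p\land\neg q)$. For $\varepsilon<\delta$, the formula $\kappa_\varepsilon$ is a Boolean combination of boxes of index $\varepsilon$, so it implies $[\delta]\kappa_\varepsilon$. For $\varepsilon\ge\delta$, the formula $[\delta]\bot$ implies $\kappa_\varepsilon$. This proves \eqref{eq:kappa}.

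Call $p$, $\neg p$, $q$, $[\delta]\neg p$ and $[\delta]q$ the \emph{plain} formulas. Let $\mathcal O$ consist of the sequents made up of plain formulas, on either side, and of formulas $[\delta]\neg e$ in the succedent.

Let $P\notin\mathcal O$ be a premiss of an inference whose conclusion is in $\mathcal O$. By analyticity, $P$ consists of plain formulas, formulas $[\delta]\neg e$, formulas $e_i$ on the left, and possibly $\neg e$ on the right. It can have $[\delta]\neg e$ on the left only if it has $\neg e$ on the right. So in every case it has some $e_i$ on the left or $\neg e$ on the right. Consequently $\neg\kappa\to\iota(P^*)$ is a theorem.

Let $^\circ$ be the substitution of $p\land\neg q$ for $p$. Then $P^\circ$ is valid, because $P$ is. We claim that $\kappa$ provably implies $\chi^\circ\leftrightarrow\chi^*$ for each formula $\chi$ of $P$.
\begin{itemize}
\item For $q$ and $[\delta]q$ there is nothing to prove. For $p$ and $\neg p$, use the conjunct $\neg(p\land q)$.
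\item For $[\delta]\neg p$, note that $\kappa_\delta$ implies $\dia{\delta}p\leftrightarrow\dia{\delta}(p\land\neg q)$.
\item For $e_i$ and $\neg e$, note that $e_i^\circ$ is a theorem and that $e_i^*$ is equivalent to $\kappa$.
\item For $[\delta]\neg e$, the two translations are equivalent to $[\delta]\bot$ and $[\delta]\neg\kappa$, and \eqref{eq:kappa} applies.
\end{itemize}
So $\kappa\to\iota(P^*)$ is a theorem too, and $P^*$ is valid. By Lemma \ref{lem:star}, $T^*$ is valid, that is,
\begin{equation}\label{eq:tstar}
\GLP_\Lambda\vdash\neg([\eta]q\land\dia{\eta}p\land\dia{\eta}\kappa).
\end{equation}

Let $\gamma$ be the greatest element of $I$ below $\eta$, which exists because $\alpha\in I$. In \eqref{eq:tstar}, substitute $\dia{\gamma}\top$ for $q$ and $\dia{\eta}\top\lor[\gamma]\bot$ for $p$. From now on, $p$, $q$ and $\kappa$ refer to the results of this substitution.

If $\delta<\eta$, then $[\delta]\bot$ implies $[\gamma]\bot$, and hence $p\land\neg q$. L\"ob's axiom gives $\dia{\delta}\top\to\dia{\delta}[\delta]\bot$, so $\kappa_\delta$ is a theorem. Further, $[\eta]\bot$ implies $\neg(p\land q)$, and it implies $\kappa_\delta$ for $\delta\ge\eta$. Hence $[\eta]\bot$ implies $\kappa$.

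Now $\dia{\eta}\dia{\eta}\top$ implies $\dia{\eta}p$. It implies $\dia{\gamma}\top$, and so $[\eta]q$. It also implies $\dia{\eta}[\eta]\bot$, and so $\dia{\eta}\kappa$. By \eqref{eq:tstar}, $\neg\dia{\eta}\dia{\eta}\top$ is therefore a theorem. This contradicts Fact \ref{fact}, since $\dia{0}\dia{0}\top$ is true at the root of a three-element chain.
\end{proof}

With a single index, \store\ can never be applied. Together with Theorems \ref{thm:rc} and \ref{thm:glp}, this gives an exact criterion.

\begin{corollary}
Each of $\RC_\Lambda$ and $\GLP_\Lambda$ has a complete bounded cut-free calculus for every $\Lambda$. Each has a complete bounded analytic calculus if and only if $\Lambda$ has at most one element.
\end{corollary}

\begin{remark}
The sequent $T$ in Theorem \ref{thm:noglp} can be written with any two prescribed indices, and the one in Theorem \ref{thm:norc} with any three. So it does not help to insert auxiliary modalities. If $\Lambda\subseteq\Lambda'$, no bounded analytic calculus for $\GLP_{\Lambda'}$ derives all valid sequents of $\GLP_\Lambda$ when $|\Lambda|\ge2$. The same holds for $\RC$ when $|\Lambda|\ge3$.
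\end{remark}

\section{Conclusion}

Nested sequents are not needed to eliminate cut from polymodal provability logic. It is enough to be able to postpone a modal inference by storing its premiss at a lower index. What nesting does provide is the subformula property, which ordinary sequents cannot have in the signed form of Definition \ref{dfn:analytic}.

Two limits of these results suggest further work. First, our proof of cut admissibility is syntactic for $\SRC$, but for $\SGLP$ it is semantic and relies on Fact \ref{fact}. It would be interesting to extend Lemma \ref{lem:loc} to the full language and obtain a direct procedure. Secondly, Section \ref{sec:limits} concerns only the format defined there. It says nothing about calculi with cuts on subformulas, or about hypersequents. Finding the least amount of extra structure that restores analyticity remains open.

\end{document}
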